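\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,enumerate,fullpage,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\eps{\varepsilon}
\newcommand\G{\boldsymbol{G}}
\newcommand\whp{w.h.p.}
\DeclareMathOperator{\Erw}{\mathbb E}
\DeclareMathOperator{\pr}{\mathbb P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
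\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Expansion, girth and LDGM codes]{Expansion and girth determine neither the hardness nor the mutual information of LDGM codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity method makes two predictions about random low density generator matrix (LDGM) codes: a formula for the mutual information, by now a theorem, and hardness of decoding for check degree at least three. We prove that neither follows from expansion or from the absence of short cycles. First, we construct LDGM codes of constant check degree and constant rate in which sets of checks of up to linear size expand losslessly, and for which almost all message bits can be recovered in polynomial time from a constant fraction of errors. Thus noisy XOR is not hard on every expander, even for constant arity and linearly many equations. With logarithmic girth in place of linear-size expansion, check degree three suffices. Second, we construct regular LDGM codes on two-sided lossless expanders of unbounded girth whose mutual information is an arbitrarily small fraction of the predicted value.
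\end{abstract}

\maketitle

\section{Introduction}
A \emph{low density generator matrix} (LDGM) code maps a message $x\in\FF_2^n$ to the word $Ax$, where $A\in\FF_2^{m\times n}$ has $k$ ones in every row. The receiver sees $y=Ax+z$ for some noise vector $z$. One wants to know how much information about $x$ the word $y$ contains, and whether this information can be extracted efficiently. For random $A$ the first question is answered by a formula that Montanari \cite{Montanari} conjectured and van den Brand and Jaafari \cite{BJ} proved. For $k\ge3$ and $m=O(n)$ the answer to the second is believed to be no.

Both answers come out of the cavity method, which treats the graph of $A$ as if it were a tree. It is therefore natural to ask whether randomness is needed at all, or whether large girth and good expansion suffice. This matters in coding and in cryptography alike, because there one works with a single fixed matrix. We show that these properties do not suffice for either prediction.

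\subsection{Codes on expanders}
The \emph{factor graph} $G$ of $A=A(G)$ has $n$ variable nodes, $m$ check nodes and an edge for each non-zero entry. The rate is $n/m$. We call $G$ \emph{$(d,k)$-regular} if all variable nodes have degree $d$ and all check nodes have degree $k$. It is \emph{$(r,b)$-expanding} if every set $S$ of at most $r$ check nodes has at least $b|S|$ neighbours. Expansion with $b$ close to $k$ is called \emph{lossless}.

If $G$ is $(r,b)$-expanding for a constant $b>k/2$, then any $r$ bits of a random codeword are independent. Moreover, sum-of-squares proofs need degree $\Omega(r)$ to show that a given word is not a codeword \cite{Grigoriev,Schoenebeck}. Such bounds are the main evidence that decoding, also known as \emph{noisy $k$-XOR} or \emph{sparse LPN}, is hard. Since they use nothing but expansion, it has been conjectured that noisy codewords are pseudorandom for every sufficiently good expander. For constant $k$ and $m=O(n)$ this goes back to Alekhnovich \cite{Alekhnovich}, and an assumption of this kind underlies the generator of Applebaum, Ishai and Kushilevitz \cite{AIK}.

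\subsection{The mutual information}
Let $I(G,\eta)$ be the mutual information between a uniformly random message $x$ and $Ax+z$, where the entries of $z$ are independent and equal one with probability $\eta\in(0,1/2)$. Write $\Lambda(t)=t\ln t$, $h(\eta)=-\Lambda(\eta)-\Lambda(1-\eta)$ and $C(\eta)=\ln2-h(\eta)$. For a distribution $\pi$ on $[-1,1]$ with mean zero let
\begin{align*}
\cB(\pi)=\frac12\Erw\Lambda\Big(\sum_{\sigma=\pm1}\prod_{a=1}^d\Big(1+\sigma \boldsymbol J_a\prod_{j=1}^{k-1}\boldsymbol\theta_{a,j}\Big)\Big)-\frac{d(k-1)}{k}\Erw\Lambda\Big(1+\boldsymbol J_1\prod_{j=1}^k\boldsymbol\theta_{1,j}\Big).
\end{align*}
Here the $\boldsymbol\theta_{a,j}$ have law $\pi$, the $\boldsymbol J_a$ are uniform on $\{\pm(1-2\eta)\}$, and all are independent. The general theorems of \cite{BJ,CHLMPP} show that a uniformly random $(d,k)$-regular graph $\G$ satisfies
\begin{align}\label{eq:bethe}
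\frac1nI(\G,\eta)\to i^*(d,k,\eta)=\ln2+\frac dkC(\eta)-\sup_\pi\cB(\pi)\qquad\text{in probability.}
\end{align}
The right-hand side is defined on the $(d,k)$-regular tree, which is the local limit of every sequence of $(d,k)$-regular graphs whose girth tends to infinity.

\subsection{Results}
Our first theorem shows that lossless expansion of sets of linear size does not make decoding hard. We write $|z|$ for the Hamming weight.

\begin{theorem}\label{thm:lossless}
For every $\eps>0$ there is $k$ such that the following holds for every $\xi\in(0,1)$. There are $\delta,\eta>0$ and an infinite family of LDGM codes with check degree $k$, a fixed rate $n/m\le\xi$ and variable degrees at most $6km/n$ such that
\begin{enumerate}[(i)]
\item the factor graphs are $(\delta m,(1-\eps)k)$-expanding;
\item a deterministic polynomial-time algorithm, given $Ax+z$ for any $x$ and any $z$ with $|z|\le\eta m$, outputs $\hat x$ with $|\hat x-x|\le\xi n$.
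\end{enumerate}
\end{theorem}

The codes can be sampled in polynomial time with exponentially small failure probability, together with algebraic labels on the nodes which the decoder uses. If $\xi$ and $\eta$ are small in terms of $k$, then decoding and re-encoding distinguishes noisy codewords from uniformly random words. Hence the conjecture above fails on graphs for which the sum-of-squares method needs linear degree.

If we settle for sets of polynomial size, the check degree can be as small as three.

\begin{theorem}\label{thm:girth}
For every odd $k\ge3$ and every $\xi\in(0,1)$ the conclusion of Theorem \ref{thm:lossless} holds with (i) replaced by the following. The factor graphs have girth $\Omega(\ln n)$, and for every $\eps\in(0,1)$ there is $\gamma>0$ such that they are $(n^\gamma,k-1-\eps)$-expanding for large $n$.
\end{theorem}

In these two theorems $\eta$ depends on $k$ and on the rate. For the task of detection it can be an absolute constant.

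\begin{theorem}\label{thm:test}
There is $d_0$ such that for every $k\ge3$ and every power of four $d\ge\max\{k,d_0\}$ there is an explicit infinite family of $(d,k)$-regular codes of girth $\Omega(\ln n)$ with the following property. A deterministic polynomial-time algorithm accepts every word within distance $10^{-10}m$ of the code and rejects all but an $e^{-\Omega(m)}$ fraction of $\FF_2^m$.
\end{theorem}

We turn to the mutual information. As $I(G,\eta)\le\rk_{\FF_2}(A)\ln2$, the next theorem bounds it for all noise levels at once.

\begin{theorem}\label{thm:rank}
For every $D\ge1$ there are $c,s_0>0$ with the following property. Suppose that $s=\min\{d,k\}\ge s_0$ and $\max\{d,k\}\le s^D$. Then there are $\delta>0$ and a sequence of $(d,k)$-regular factor graphs whose girth tends to infinity such that
\[\rk_{\FF_2}(A)\le s^{-c}\min\{m,n\}.\]
Moreover, every set $S$ of at most $\delta n$ variable nodes has at least $(1-s^{-c})d|S|$ neighbours, and every set $S$ of at most $\delta n$ check nodes has at least $(1-s^{-c})k|S|$ neighbours.
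\end{theorem}

Every $(k,k)$-regular matrix has rank at least $n/k$, so only the value of $c$ can be improved. Let $\cI(d,k,\eta)$ be the set of all limits of $I(G,\eta)/n$ along sequences of $(d,k)$-regular graphs whose girth tends to infinity. Trivially, $0\le I(G,\eta)\le\min\{n\ln2,mC(\eta)\}$. For large degrees, girth imposes no further restriction.

\begin{theorem}\label{thm:info}
The set $\cI(d,k,\eta)$ is an interval that contains $i^*(d,k,\eta)$. Fix $\eta\in(0,1/2)$ and $\alpha>0$, and let $k\to\infty$ with $d/k\to\alpha$. Then the lower endpoint of $\cI(d,k,\eta)$ tends to $0$, while both the upper endpoint and $i^*(d,k,\eta)$ tend to $\min\{\ln2,\alpha C(\eta)\}$.
\end{theorem}

The constants that we obtain are poor: $\eta$ is tiny and $s_0$ is huge. We do not know whether \eqref{eq:bethe} can fail at large girth for small degrees such as $d=k=3$. Nothing here contradicts the conjectured hardness of \emph{random} codes.

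\subsection{Background and related work}
Montanari \cite{Montanari} proved one inequality in \eqref{eq:bethe} under a convexity condition. Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ} obtained the formula for Poisson variable degrees. Prescribed variable degrees are the subject of \cite{BJ}, and general degrees on both sides that of \cite{CHLMPP}. The physics predictions are surveyed in \cite{ZK}. For some models the cavity formula does hold on all locally tree-like graphs, for instance for the Ising ferromagnet \cite{DM}. The normalised rank over the reals is also a local quantity, by L\"uck's argument \cite{Luck}; see \cite{Jaikin} for the corresponding question in positive characteristic.

The closest predecessor of Theorems \ref{thm:lossless}--\ref{thm:test} is due to B\l{}asiok, Lou, Rosen and Sudan \cite{BLRS}, who obtain easy instances of noisy XOR on expanders from Reed--Muller codes. They tolerate far more noise than we do, but their check degree is polylogarithmic and the number of equations is superlinear. Earlier, Oliveira, Santhanam and Tell \cite{OST} observed that expanders with a simple description can be insecure in cryptographic constructions. We are not aware of a previous example with bounded degrees.

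Our proofs rest on Tanner codes of positive rate whose local codes are Reed--Solomon codes of low rate. Codes of this kind have been pursued for their multiplicative structure by Dinur, Liu and Zhang \cite{DLZ}, Kopparty and Tamo \cite{KT}, Tan and Zhu \cite{TZ}, who also use Frobenius identities, and in the recent preprint \cite{MLTC}. We need many local codes at each coordinate, arranged with large girth or with strong expansion, and we give a self-contained construction. It uses Lang's covers \cite{Lang} and the Cartier operators familiar from Christol's theorem \cite{Christol}. It was suggested by the supersingular locus of a Hilbert modular surface, which is a configuration of rational curves \cite{BG}.

Several other ingredients are borrowed. The decoder follows the Welch--Berlekamp scheme in Pellikaan's form \cite{Pellikaan}, and the test in Theorem \ref{thm:test} is in the spirit of product distinguishers \cite{CGGOT}. The passage from spectral to lossless expansion is modelled on Golowich \cite{Golowich} and on Cohen, Roth and Ta-Shma \cite{CRT}. The underlying spectral expander goes back to \cite{EJ,KO}. The count of monomials behind Theorem \ref{thm:rank} is that of Guo, Kopparty and Sudan \cite{GKS}.

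\section{Proof Outline}
Throughout, $q$ is a power of two, $Q=q^2$ and $\FF=\FF_Q$. We write $\bar a=a^q$ for $a\in\FF$, and we apply this conjugation entrywise to vectors and coefficientwise to polynomials. Let $\LL$ be an algebraic closure of $\FF$. A \emph{line} in a set $\cP$ is an injective map $\ell:\FF\to\cP$, which we often identify with its image. A function $f$ has \emph{degree at most $b$ on $\ell$} if $f\circ\ell$ is given by a polynomial of degree at most $b$.

All our factor graphs derive from arbitrarily large configurations of points and lines over a fixed field $\FF$. These configurations carry a space of functions, of dimension linear in the number of points, that have degree $O(\sqrt Q)$ on every line. Counting constraints would suggest that there is no such space.

The configurations have the following form. Fix a matrix $M\in\GL_N(\FF_2[t][a_1,\ldots,a_J])$ such that the entries of $M$ and $M^{-1}$ have degree at most $e\ge1$ in $a=(a_1,\ldots,a_J)$. For $\tau\ge1$ let $R=\FF[t]/(t^\tau)$, let $\Gamma$ be a subgroup of $\GL_N(R)$ and put
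\[\cP=\Gamma\times\FF^J,\qquad\Delta=4J(e+1)+1.\]

\begin{definition}\label{def:adm}
A line $\ell$ in $\cP$ is \emph{admissible} if there are $g_+,g_-\in\Mat_N(R[\lambda])$ and an affine map $a:\FF^2\to\FF^J$ such that
\begin{align}\label{eq:adm}
g_+(\lambda)=g_-(\mu)\,M(a(\lambda,\mu))\quad\text{in }\Mat_N(R[\lambda,\mu])
\end{align}
and $\ell(\lambda)=(g_+(\lambda),a(\lambda,\bar\lambda))$ for all $\lambda\in\FF$.
\end{definition}

\begin{proposition}\label{prop:core}
If $q\ge\Delta$, then there are functions $f_1,\ldots,f_{|\Gamma|}:\cP\to\LL$ such that
\begin{enumerate}[(i)]
\item every $f_i$ has degree at most $\Delta q$ on every admissible line;
\item the corank of the square matrix $(f_i(g,a))_{i,\,g\in\Gamma}$, averaged over $a\in\FF^J$, is at most $4\Delta|\Gamma|/q$.
\end{enumerate}
\end{proposition}

The point is that $\Delta$ depends neither on $\tau$ nor on $q$. We prove Proposition \ref{prop:core} in Section \ref{sec:cover}. There $\cP$ is embedded into an unramified cover of affine space in which the admissible lines become rational curves. Repeated extraction of $q$-th roots then turns arbitrary regular functions on the cover into functions of bounded growth.

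The $f_i$ serve as error locators for every code that is compatible with the lines in the following sense.

\begin{definition}
A factor graph $G^\circ$ is \emph{drawn on $\cP$ with spread $B$} if its check nodes $c$ are labelled by points $P(c)$ and its variable nodes $v$ by admissible lines $\ell_v$ so that the following hold.
\begin{description}
\item[DR1] Every point is the label of some check, and $P(c)\in\ell_v$ whenever $c$ and $v$ are adjacent.
\item[DR2] The number of $v$ with $P\in\ell_v$ is the same for all $P\in\cP$.
\item[DR3] Every variable node has at most $2B$ neighbours, and these carry at least $B/2$ distinct labels.
\end{description}
\end{definition}

\begin{proposition}\label{prop:decoder}
Let $K\ge4$ be even, $\xi\in(0,1)$ and $\kappa=\xi/(2000K^2)$. Suppose that $G^\circ$ has check degree $K$ and is drawn on $\cP$ with spread $B\ge\kappa^{-1}\Delta q\ln Q$. Obtain $\G$ by deleting one uniformly random edge at each check node, independently. Then with probability $1-e^{-\Omega(m)}$ the code of $\G$ has a polynomial-time decoder that recovers all but $\xi n$ message bits from any $\kappa|\Gamma|$ or fewer errors.
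\end{proposition}

We apply these propositions to two configurations. One consists of the walks on an expanding Cayley graph and yields Theorem \ref{thm:lossless}. The other has large girth and underlies all the remaining theorems.

\begin{proposition}\label{prop:geometry}
For every $j\ge1$ there is a matrix $M$ with $N=4j$, $J=8j^2$ and $e=2$ such that for $\Gamma=\GL_N(R)$ the set $\cP$ has $Q^j$ partitions into admissible lines with the following properties.
\begin{enumerate}[(i)]
\item The incidence graph of the points and all these lines has girth at least $2\tau$.
\item There is a bijection $u:\FF^J\to\FF^J$ such that along each of these lines $u(a)$ is an affine function of $\lambda$.
\end{enumerate}
\end{proposition}

Section \ref{sec:decoder} contains the proofs of Proposition \ref{prop:decoder} and Theorems \ref{thm:lossless}--\ref{thm:test}. In Section \ref{sec:info} we multiply the $f_i$ by monomials in $u(a)$. Almost all of the products sum to zero on every line, so the incidence matrix has small rank. Gluing copies of the configuration at random then adjusts the degrees and supplies the expansion in Theorem \ref{thm:rank}.

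\section{Frobenius covers and low degree}\label{sec:cover}

\subsection{Preliminaries and notation}
Identify $\Mat_N(R)$ with the row space $\FF^{N'}$, where $N'=N^2\tau$, by listing all coefficients. Right multiplication by $M(a)$ becomes an invertible $N'\times N'$ matrix over $\FF_2[a]$ with the same degree bounds. Until Section \ref{sec:geometry} we denote this matrix by $M(a)$, too. Put $\nu=Q^{N'}$.

Let $z=(a,a')$ be a vector of $2J$ indeterminates and $v=(g,g')$ a row vector of $2N'$ indeterminates. Write $v^{(q)}$ for the entrywise $q$-th power. We consider the equations
\begin{align}\label{eq:lang}
g^{(q)}=g'M(a'),\qquad g'^{(q)}=g\,M(a)^{-1}.
\end{align}
They have the form $v^{(q)}=v\hat M(z)$, where $\hat M$ and $\hat M^{-1}$ have polynomial entries of degree at most $e$. Let $\cA$ be the quotient of $\LL[z,v]$ by these equations.

The leading terms $v_i^q$ are pairwise coprime. Hence $\cA$ is a free $\LL[z]$-module of rank $q^{2N'}=\nu$, and the monomials in $v$ with all exponents below $q$ form a basis. The Jacobian of the equations with respect to $v$ is $-\hat M(z)$, which is invertible. Therefore, for every value of $z$ in an algebraically closed field containing $\LL$, the set $Y_z$ of solutions $v$ has exactly $\nu$ elements, and the specialisation of $\cA$ at $z$ is the algebra of all functions on $Y_z$.

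Let $\KK$ be the completion of an algebraic closure of $\LL((1/\lambda))$, with the absolute value for which $|p|=2^{\deg p}$ on $\LL[\lambda]$. Vectors carry the maximum norm. Put $\rho=2^q$ and for $f\in\cA$ define
\[\|f\|=\sup\{|f(z,v)|:\ z\in\KK^{2J},\ |z|\le\rho,\ v\in Y_z\}.\]
At all these points $|v|^q\le\rho^e|v|$. Since $q\ge\Delta\ge e+2$, this gives
\begin{align}\label{eq:vbound}
|v|^q\le\rho^{e+1}.
\end{align}
In particular $\|f\|$ is finite. We use two standard facts.

\begin{fact}[{\cite[Section 5.1]{BGR}}]\label{fact:tate}
Let $r\in|\KK^\times|$. The power series $\sum_\beta c_\beta h^\beta$ over $\KK$ with $|c_\beta|r^{|\beta|}\to0$ form a complete algebra under the multiplicative norm $\max_\beta|c_\beta|r^{|\beta|}$. This norm equals the supremum of the absolute value of the series on $\{|h|\le r\}$.
\end{fact}

\begin{fact}[\cite{DKSS}]\label{fact:sz}
The orders of vanishing of a non-zero polynomial $p\in\LL[z_1,\ldots,z_{2J}]$ at the points of $\FF_q^{2J}$ sum to at most $q^{2J-1}\deg p$.
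\end{fact}

\subsection{Extracting roots}
We first show that the cover splits over discs whose radius does not depend on $N'$. Put $r=\rho^{-2e-1}$.

\begin{lemma}\label{lem:section}
Let $|z|\le\rho$ and $v\in Y_z$. There is a vector $w(h)$ of power series as in Fact \ref{fact:tate} such that $w(0)=0$ and $v+w(h)\in Y_{z+h}$ for all $|h|\le r$.
\end{lemma}
\begin{proof}
We need a fixed point of the map
\[\Psi(w)=v^{(q)}\big(\hat M(z+h)^{-1}-\hat M(z)^{-1}\big)+w^{(q)}\hat M(z+h)^{-1}.\]
In the norm of Fact \ref{fact:tate} the entries of $\hat M(z+h)^{-1}$ are bounded by $\rho^e$, and they differ from those of $\hat M(z)^{-1}$ by at most $\rho^{e-1}r$. By \eqref{eq:vbound} the first summand has norm at most $\rho^{2e}r=\rho^{-1}$. If $w$ has norm at most $\rho^{-1}$, then the second has norm at most $\rho^{e-q}\le\rho^{-1}$. Thus $\Psi$ preserves the complete set of all $w$ of norm at most $\rho^{-1}$ with $w(0)=0$. As $w^{(q)}-w'^{(q)}=(w-w')^{(q)}$, it has Lipschitz constant at most $\rho^{e-q+1}<1$ there.
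\end{proof}

\begin{lemma}\label{lem:cartier}
Every $f\in\cA$ can be written as $f=\sum_{\alpha}z^\alpha f_\alpha^q$, where $\alpha$ ranges over $\{0,\ldots,q-1\}^{2J}$ and the $f_\alpha\in\cA$ satisfy
\[\|f_\alpha\|/\rho^{\Delta-1}\le\big(\|f\|/\rho^{\Delta-1}\big)^{1/q}.\]
\end{lemma}
\begin{proof}
Since $v=v^{(q)}\hat M(z)^{-1}$, the element $f$ is a polynomial in $z$ and $v^{(q)}$. As $\LL$ is perfect, sorting the exponents of $z$ by their residues modulo $q$ yields the decomposition.

Fix a point $(z,v)$ with $|z|\le\rho$ and take $w$ from Lemma \ref{lem:section}. Expand $f(z+h,v+w(h))=\sum_\beta c_\beta h^\beta$. All values of this series on $\{|h|\le r\}$ are bounded by $\|f\|$, so $|c_\beta|\le\|f\|r^{-|\beta|}$ by Fact \ref{fact:tate}. The $q$-th power of a power series is constant modulo $(h_1^q,\ldots,h_{2J}^q)$. Comparing the terms in which all exponents are below $q$, we therefore obtain the polynomial identity
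\[\sum_\alpha(z+h)^\alpha f_\alpha(z,v)^q=\sum_{\beta\in\{0,\ldots,q-1\}^{2J}}c_\beta h^\beta.\]
Substitute $h=Z-z$ and compare the coefficients of $Z^\alpha$. The coefficients of $(Z-z)^\beta$ are bounded by $\rho^{|\beta|}$, whence
\[|f_\alpha(z,v)|^q\le\|f\|(\rho/r)^{2J(q-1)}=\|f\|\rho^{(\Delta-1)(q-1)}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:basis}
There are $F_1,\ldots,F_\nu\in\cA$ with $\|F_i\|\le\rho^\Delta$ that are linearly independent over $\LL(z)$.
\end{lemma}
\begin{proof}
Call $f\in\cA$ small if $\|f\|\le\rho^\Delta$, and let $F_1,\ldots,F_{\nu'}$ be a maximal family of small elements that is independent over $\LL(z)$. Apply Lemma \ref{lem:cartier} $l$ times to each of the $\nu$ basis monomials. For large $l$ this expresses all of them as $\LL[z]$-linear combinations of $q^l$-th powers of small elements. Taking $q^l$-th powers is additive, so all these powers lie in the $\LL(z)$-span of $F_1^{q^l},\ldots,F_{\nu'}^{q^l}$. Hence $\nu'=\nu$.
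\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}
For $a\in\FF^J$ and $g\in\FF^{N'}$ let $\iota(g,a)$ be the point with
\[z=(a,\bar a),\qquad v=\big(g,\overline{gM(a)^{-1}}\big).\]
It solves \eqref{eq:lang} because $M$ is defined over $\FF_2$. As $g$ varies we obtain $\nu$ solutions, and hence all of $Y_{(a,\bar a)}$. We regard the $F_i$ as functions on $\FF^{N'}\times\FF^J$ by way of $\iota$.

Suppose that $g_+,g_-,a$ satisfy \eqref{eq:adm}. Consider the point over $\LL[\lambda]\subset\KK$ given by
\[z(\lambda)=\big(a(\lambda,\lambda^q),\,\bar a(\lambda^q,\lambda)\big),\qquad v(\lambda)=\big(g_+(\lambda),\,\bar g_-(\lambda)\big).\]
It solves \eqref{eq:lang}, since \eqref{eq:adm} and its conjugate give
\begin{align*}
g_+(\lambda)^{(q)}&=\bar g_+(\lambda^q)=\bar g_-(\lambda)M(\bar a(\lambda^q,\lambda)),&
\bar g_-(\lambda)^{(q)}&=g_-(\lambda^q)=g_+(\lambda)M(a(\lambda,\lambda^q))^{-1}.
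\end{align*}
Moreover, $|z(\lambda)|\le\rho$. Hence $F_i(z(\lambda),v(\lambda))$ is a polynomial of absolute value at most $\rho^\Delta$, that is, of degree at most $\Delta q$. At $\lambda\in\FF$ the point specialises to $\iota(g_+(\lambda),a(\lambda,\bar\lambda))$. This proves the degree bound for the $F_i$.

To bound the corank, let $T_{ij}=\Tr(F_iF_j)\in\LL[z]$ be the trace of multiplication by $F_iF_j$ on $\cA$. For every value of $z$ we have $T(z)=E(z)E(z)^{\mathsf T}$ with $E(z)=(F_i(z,v))_{i,\,v\in Y_z}$. Thus $|T_{ij}(z)|\le\rho^{2\Delta}$ for $|z|\le\rho$, and Fact \ref{fact:tate} shows that $\deg T_{ij}\le2\Delta$. By Lemma \ref{lem:basis} the matrix $E(z)$ is invertible for generic $z$. So $\det T$ is a non-zero polynomial of degree at most $2\Delta\nu$. Its order of vanishing at $z$ is at least the corank of $T(z)$, which is at least that of $E(z)$.

For $\omega\in\FF\setminus\FF_q$ the invertible linear map $(s,s')\mapsto(s+\omega s',s+\bar\omega s')$ takes $\FF_q^{2J}$ onto $\{(a,\bar a):a\in\FF^J\}$. By Fact \ref{fact:sz} the average corank of $E(a,\bar a)$ is therefore at most $2\Delta\nu/q$.

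It remains to pass to $\Gamma$. The columns of $E(a,\bar a)$ are indexed by $\Mat_N(R)$. At least half of these matrices are invertible, so there are at least $\nu/(2|\Gamma|)$ cosets $\gamma\Gamma$. The nullities of disjoint sets of columns sum to at most the nullity of the whole matrix. Hence for some $\gamma$ the columns in $\gamma\Gamma$ have average nullity at most $4\Delta|\Gamma|/q$. The functions $(g,a)\mapsto F_i(\gamma g,a)$ on $\cP$ obey the degree bound, because \eqref{eq:adm} is preserved by left multiplication with $\gamma$. Let $f_1,\ldots,f_{|\Gamma|}$ be generic $\LL$-linear combinations of them. These span the same space on each of the finitely many sets $\Gamma\times\{a\}$, and so they satisfy (i) and (ii).\qed

\medskip
We record one consequence for later use.

\begin{lemma}\label{lem:products}
Let $\cV$ be a space of functions $\FF^J\to\LL$. The functions $\varphi(a)f_i(g,a)$ with $\varphi\in\cV$ span a space of dimension at least $(Q^{-J}\dim\cV-4\Delta/q)|\cP|$.
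\end{lemma}
\begin{proof}
The map $(\varphi_i)_i\mapsto\sum_i\varphi_if_i$, defined on all $|\Gamma|$-tuples of functions on $\FF^J$, is block diagonal with one block for each $a$. By Proposition \ref{prop:core}(ii) its kernel has dimension at most $4\Delta|\cP|/q$. Now restrict it to $\cV^{|\Gamma|}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:geometry}}\label{sec:geometry}
Write $a=(a_+,a_-)$ with $a_\pm\in\Mat_{2j}(\FF)$, and let
\[E_+(a_+)=\begin{pmatrix}I&ta_+\\0&I\end{pmatrix},\qquad E_-(a_-)=\begin{pmatrix}I&0\\ta_-&I\end{pmatrix},\qquad M(a)=E_-(a_-)E_+(a_+).\]
Realise $\FF_{Q^j}$ as a subfield of $\Mat_j(\FF)$. For $b\in\FF_{Q^j}$ put
\[S_b=\begin{pmatrix}1\\b\end{pmatrix}\begin{pmatrix}b&1\end{pmatrix}\in\Mat_{2j}(\FF).\]
Then $S_b^2=0$. The upper right block of $S_{b_1}\cdots S_{b_l}$ is $(b_1+b_2)\cdots(b_{l-1}+b_l)$, which is non-zero if consecutive $b_i$ are distinct. Because $S_b^2=0$, the matrices $E_-(\lambda S_b)$ and $E_+(\mu S_b)$ commute, and
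\[U_b(\lambda)=E_-(\lambda S_b)E_+(\bar\lambda S_b)=I+t\begin{pmatrix}0&\bar\lambda\\\lambda&0\end{pmatrix}\otimes S_b\]
defines a homomorphism $(\FF,+)\to\Gamma$.

Write $[\gamma,a_+,a_-]$ for the point $(\gamma E_+(a_+),a)\in\cP$. The line through it in direction $b$ is
\[\ell(\lambda)=[\gamma U_b(\lambda),\ a_++\bar\lambda S_b,\ a_-+\lambda S_b].\]
For fixed $b$ these lines are the orbits of a free action of $(\FF,+)$, so they partition $\cP$. They are admissible, with
\[g_+(\lambda)=\gamma E_-(\lambda S_b)E_+(a_+),\qquad g_-(\mu)=\gamma E_+(\mu S_b)E_-(a_-),\qquad a(\lambda,\mu)=(a_++\mu S_b,\,a_-+\lambda S_b).\]
Indeed, in characteristic two $g_-(\mu)M(a(\lambda,\mu))=\gamma E_+(\mu S_b)E_-(\lambda S_b)E_+(a_++\mu S_b)=g_+(\lambda)$. Property (ii) holds with $u(a)=(\bar a_+,a_-)$.

A cycle of length $2l$ in the incidence graph gives $U_{b_1}(\lambda_1)\cdots U_{b_l}(\lambda_l)=I$, where all $\lambda_i\ne0$ and consecutive $b_i$ are distinct. Over $\FF[t]$ the coefficient of $t^l$ in this product is the tensor product of an invertible $2\times2$ matrix with $S_{b_1}\cdots S_{b_l}\neq0$. Hence $l\ge\tau$.\qed

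\section{The decoder}\label{sec:decoder}

\subsection{Proof of Proposition \ref{prop:decoder}}
By \textbf{DR3} we have $B\le2Q$ and
\begin{align}\label{eq:edges}
nB/2\le Km\le2nB.
\end{align}
In particular $\Delta/q\le2\kappa$, so Proposition \ref{prop:core} applies. Let $W$ be the space of all $w:\cP\to\FF$ that have degree at most $\Delta q$ on every $\ell_v$. It is defined by linear equations over $\FF$, so the $f_i$ lie in its $\LL$-span.

An \emph{assignment} is a family $p=(p_v)_v$ of functions $p_v:\ell_v\to\FF$ of degree at most $\Delta q$. Call $v$ \emph{active} if $p_v\ne0$. With $\partial c$ the neighbourhood of $c$ in $\G$, define $\Phi(p)\in\FF^m$ by
\[\Phi(p)_c=\sum_{v\in\partial c}p_v(P(c)).\]

\begin{lemma}\label{lem:confine}
With probability $1-e^{-\Omega(m)}$, every assignment with $|\Phi(p)|\le\kappa m$ has fewer than $\xi n/4$ active variables.
\end{lemma}
\begin{proof}
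Fix $p$ with at least $\xi n/4$ active variables. Call $c$ \emph{touched} if $p_v(P(c))\ne0$ for some neighbour $v$ of $c$ in $G^\circ$. An active variable touches at least $B/2-\Delta q\ge B/4$ checks. By \eqref{eq:edges} at least $\xi nB/(16K)\ge\xi m/32$ checks are touched.

Let $s_1,\ldots,s_K$ be the values $p_v(P(c))$ at a touched check and let $s$ be their sum. Then $\Phi(p)_c=s-s_i$ for a uniformly random $i$. If all these differences vanished, we would have $s_i=s$ for all $i$ and $s=Ks=0$, as $K$ is even. This is impossible at a touched check. So $\Phi(p)_c\ne0$ with probability at least $1/K$, independently for different $c$. By the Chernoff bound
\[\pr\big[|\Phi(p)|\le\xi m/(64K)\big]\le\exp(-\xi m/(256K)).\]
By \eqref{eq:edges} the number of assignments is $Q^{(\Delta q+1)n}\le\exp(4\kappa Km)=\exp(\xi m/(500K))$. A union bound completes the proof.
\end{proof}

Given $y\in\FF_2^m$, the decoder proceeds as follows.
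\begin{description}
\item[DEC1] Compute the linear space of all pairs $(w,p)$, with $w\in W$ and $p$ an assignment, that satisfy $\Phi(p)_c=y_c\,w(P(c))$ for all $c$.
\item[DEC2] Put $\hat x_v=1$ if some such pair has $p_v\ne0$, and $\hat x_v=0$ otherwise.
\end{description}
This is linear algebra in at most $m+nQ$ unknowns. Assume the conclusion of Lemma \ref{lem:confine}, and let $y=Ax+z$ with $|z|\le\kappa|\Gamma|$. By \textbf{DR1} we have $|z|\le\kappa m$.

For a solution $(w,p)$ define $p'_v=p_v-x_vw|_{\ell_v}$. Then $\Phi(p')_c=z_c\,w(P(c))$, so $p'$ has fewer than $\xi n/4$ active variables. The assignments $p'$ that arise in this way form a linear space. Call $v$ \emph{exceptional} if it is active in one of them. An exceptional variable is active in at least half of the elements of the space, so fewer than $\xi n/2$ variables are exceptional. If $v$ is not exceptional and $x_v=0$, then $\hat x_v=0$.

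Next let $E=\{P(c):z_c=1\}$, and let $Z$ be the set of common zeros of all $w\in W$ that vanish on $E$. Each such $w$ yields a solution with $p_v=x_vw|_{\ell_v}$. Hence, if $x_v=1$, then $\hat x_v=1$ unless $\ell_v\subset Z$.

The values of any $w\in W$ on $E$ determine its values on $Z$. Thus the restriction of $W$ to $Z$ has dimension at most $|E|$. On the other hand, for every $a$ this dimension is at least $|Z\cap(\Gamma\times\{a\})|$ minus the corank in Proposition \ref{prop:core}(ii). Averaging over $a$ gives
\[|Z|/|\cP|\le|E|/|\Gamma|+4\Delta/q\le9\kappa.\]
By \textbf{DR2} at most $9\kappa n\le\xi n/2$ variables have $\ell_v\subset Z$. Altogether $|\hat x-x|\le\xi n$.\qed

\medskip
Note that by \eqref{eq:edges} the variable degrees of $\G$ are at most $4Km/n\le6km/n$, where $k=K-1$.

\subsection{Proof of Theorem \ref{thm:girth}}
Apply Proposition \ref{prop:geometry} with $j=1$ and keep $K=k+1$ of the partitions. Let $G^\circ$ have the points as check nodes and the lines as variable nodes. This graph is drawn on $\cP$ with spread $Q$, and its rate is $K/Q$. Since $\Delta=97$, Proposition \ref{prop:decoder} applies once $Q$ is large in terms of $k$ and $\xi$. Fix such a $Q$ with $K/Q\le\xi$ and let $\tau\to\infty$. As $m=Q^8|\Gamma|$, we obtain (ii) with $\eta=\kappa Q^{-8}$.

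We have $n\le m\le Q^{16\tau+8}$, so the girth is at least $2\tau=\Omega(\ln n)$. Suppose that $s$ checks have fewer than $(k-1-\eps)s$ neighbours. Together with these neighbours they span a graph on at most $ks$ vertices with average degree at least $2+2\eps/k$. A graph of average degree $b\ge2$ and girth at least $2\tau$ has at least $(b-1)^{\tau-1}$ vertices \cite{AHL}. Hence $ks\ge(1+2\eps/k)^{\tau-1}$, which proves the expansion claim.\qed

\subsection{A spectral expander}
For Theorem \ref{thm:lossless} we take $N=3$. With $e_{ij}$ the matrix units, let $\Gamma$ be the subgroup of $\GL_3(R)$ generated by
\[X_1(a)=I+ta\,e_{12},\qquad X_2(a)=I+ta\,e_{23},\qquad X_3(a)=I+ta\,e_{31}\qquad(a\in\FF).\]
Iterated commutators show that $\Gamma$ contains $I+t^{3i+1}e_{12}$ for all $i\ge0$. Hence $|\Gamma|$ grows exponentially in $\tau$. Let $\Pi_i$ be the orthogonal projection on $\ell^2(\Gamma)$ that averages over right multiplication by $X_i(\FF)$. The following bound is of a known type \cite{EJ,KO}, and we include the short proof.

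\begin{lemma}\label{lem:spectral}
If $q\ge4$, then $\Pi_1\Pi_2\Pi_3$ has norm at most $7/q$ on the functions of mean zero.
\end{lemma}
\begin{proof}
The commutator of $X_1(a)$ and $X_2(b)$ is $I+t^2ab\,e_{13}$, and it commutes with $X_1(\FF)$ and $X_2(\FF)$. Decompose $\ell^2(\Gamma)$ according to the characters $\chi$ of $(\FF,+)$, acting through $c\mapsto I+t^2c\,e_{13}$. On the part with trivial $\chi$ the projections $\Pi_1$ and $\Pi_2$ commute. On any other part, $X_2(b)$ maps the range of $\Pi_1$ into the eigenspace of $X_1(\FF)$ with character $a\mapsto\chi(ab)$. These $Q$ eigenspaces are mutually orthogonal, so there $\|\Pi_2\Pi_1\|\le1/q$ and hence $\|\Pi_1+\Pi_2\|\le1+1/q$. With $\Pi_i'=1-\Pi_i$ we conclude that on all of $\ell^2(\Gamma)$
\[\|[\Pi_1,\Pi_2]\|\le2/q,\qquad(\Pi'_1+\Pi'_2)^2\ge(1-1/q)(\Pi'_1+\Pi'_2).\]
By cyclic symmetry the same holds for the other two pairs.

Let $H=\Pi_1'+\Pi_2'+\Pi_3'$. Summing over the three pairs gives $H^2+H\ge2(1-1/q)H$, so $H^2\ge H/2$. The kernel of $H$ consists of the constants, and thus $H\ge1/2$ on the functions of mean zero. Let $f$ be such a function of norm one, and let $f'=\Pi_1\Pi_2\Pi_3f$. Then $\Pi_1'f'=0$, and the commutator bounds give $\|\Pi_2'f'\|\le2/q$ and $\|\Pi_3'f'\|\le4/q$. Therefore $\|f'\|^2\le2\langle Hf',f'\rangle\le40/q^2$.
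\end{proof}

\subsection{Proof of Theorem \ref{thm:lossless}}
Fix an integer $T\ge\max\{5,5/\eps\}$ and put $K=10T^3$ and $k=K-1$. Asymptotic notation in this proof refers to $Q\to\infty$ with $T$ fixed, uniformly in $\tau$.

For $a\in\FF^{12}$ let $V(a)=X_1(a_1)X_2(a_2)X_3(a_3)X_1(a_4)\cdots X_3(a_{12})$. We take
\[M=V(a^{(1)})\cdots V(a^{(T)}),\qquad J=e=12T.\]
A point $(g,a)\in\cP$ is then a walk $g_0,\ldots,g_T=g$ in $\Gamma$ with $g_i=g_{i-1}V(a^{(i)})$. For $i\in[T]$ and $\gamma\in\Gamma$ the \emph{star} $(i,\gamma)$ is the set of all walks with $g_i=\gamma$. We identify it with $\FF^J$ by means of the coordinates
\[(\bar a^{(1)},\ldots,\bar a^{(i)},a^{(i+1)},\ldots,a^{(T)}).\]
Every affine line in these coordinates is admissible. Indeed, along it $a^{(1)},\ldots,a^{(i)}$ are affine in $\mu=\bar\lambda$ and the other steps are affine in $\lambda$, so \eqref{eq:adm} holds with
\[g_+(\lambda)=\gamma V(a^{(i+1)})\cdots V(a^{(T)}),\qquad g_-(\mu)=\gamma\big(V(a^{(1)})\cdots V(a^{(i)})\big)^{-1}.\]

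The \emph{check nodes} of $G^\circ$ are all tuples $(P,(u_{ij})_{i,j\in[T]})$, where $P\in\cP$ is the label and the $u_{ij}$ are one-dimensional subspaces of $\FF^J$. We say that a check lies in a star if its label does. For each $(i,j)$ we partition the checks into \emph{bundles} according to the $i$-th star of $P$ and the line $P+u_{ij}$ in that star. Every check lies in $T^2$ bundles. All bundles have the same size $Z=Q^{O(1)}$, and each has $Z/Q$ checks over every point of its line. We identify each bundle with $\FF\times[Z/Q]$ accordingly. Put $B=Q^{2/3}$ and $Z'=\lceil Z/B\rceil$.

\begin{lemma}\label{lem:gadget}
For large $Q$ there are maps $\varphi_1,\ldots,\varphi_{10T}:\FF\times[Z/Q]\to[Z']$ such that
\begin{enumerate}[(i)]
\item every fibre of every $\varphi_r$ has at most $2B$ elements and at least $B/2$ distinct first coordinates;
\item $\sum_r|\varphi_r(S)|\ge(10T-10)|S|$ whenever $|S|\le Q^{-3/4}Z$.
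\end{enumerate}
\end{lemma}
\begin{proof}
Choose all values independently and uniformly. The two counts in (i) are binomial with mean $(1-o(1))B$. So (i) fails with probability at most $Q^{O(1)}e^{-\Omega(B)}$.

For (ii) let $|S|=s=\sigma Z$ and reveal the $10Ts$ values one by one. Each repeats an earlier value of the same map with probability at most $s/Z'\le\sigma B$. The probability that some set of size $s$ produces $10s$ repetitions is therefore at most
\[\big((3/\sigma)\,2^{10T}(\sigma B)^{10}\big)^s\le\big(3\cdot2^{10T}Q^{-1/12}\big)^s.\]
The sum over $s\ge1$ is $o(1)$.
\end{proof}

The \emph{variable nodes} of $G^\circ$ are the fibres of the maps $\varphi_r$ in all the bundles. Each is adjacent to the checks that it contains and is labelled by the line of its bundle. Then $G^\circ$ has check degree $K$ and rate $KZ'/Z=o(1)$, and it is drawn on $\cP$ with spread $B$.

\begin{lemma}\label{lem:lossless}
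For large $Q$ the graph $G^\circ$ is $(Q^{-4}m,(1-4/T)K)$-expanding.
\end{lemma}
\begin{proof}
Say that two partitions of a finite set have \emph{correlation at most $\theta$} if $\Erw[ff']\le\theta\|f\|_2\|f'\|_2$ under the uniform measure, for all $f,f'$ of mean zero that are constant on the parts of the first and the second partition respectively. Let $S$ be a subset of density $\sigma$, and call a part \emph{$\beta$-heavy} if $S$ has density greater than $\beta$ in it. In either partition the $\beta$-heavy parts have total density at most $\sigma/\beta$. Apply the correlation bound to their centred indicators. It follows that the number of elements that lie in $\beta$-heavy parts of both partitions is at most
\begin{align}\label{eq:mix}
(\sigma/\beta^2+\theta/\beta)\,|S|.
\end{align}

Now let $S$ be a set of at most $Q^{-4}m$ checks. Call a star heavy if it is $Q^{-7/4}$-heavy, and a bundle heavy if it is $Q^{-3/4}$-heavy. Call the others light.

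For $i<i'$ the partitions into stars at the positions $i$ and $i'$ have correlation at most $(7/q)^4=O(Q^{-2})$. This follows from Lemma \ref{lem:spectral}, because each step of the walk has transition operator $(\Pi_1\Pi_2\Pi_3)^4$. By \eqref{eq:mix} only $o(|S|)$ checks lie in two heavy stars.

Next consider the checks in one light star $(i,\gamma)$ and their partitions into bundles for $(i,j)$ and $(i,j')$, where $j\ne j'$. Given the point, the two lines are independent. So the correlation is at most the second eigenvalue of the walk on $\FF^J$ that moves to a random point on a random line through the current point. The non-trivial eigenvalues of this walk equal the fraction of directions in a hyperplane, which is at most $1/Q$. Apply \eqref{eq:mix} inside the star with $\sigma\le Q^{-7/4}$ and $\beta=Q^{-3/4}$, and sum over the light stars. We find that only $o(|S|)$ checks lie in two heavy bundles of the same light star.

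Thus all but $o(|S|)$ checks of $S$ lie in at most $2T$ heavy bundles. Different bundles have disjoint sets of variable nodes. Applying Lemma \ref{lem:gadget}(ii) to the light bundles, we see that $S$ has at least
\[(1-o(1))(T^2-2T)(10T-10)|S|\ge(1-4/T)K|S|\]
neighbours.
\end{proof}

Since $\Delta$ depends on $T$ only, we have $\Delta q\ln Q=o(B)$. Fix $Q$ so large that Proposition \ref{prop:decoder} and the two lemmas apply and the rate is at most $\xi$. Then let $\tau\to\infty$. Deleting one edge per check costs a set $S$ at most $|S|$ neighbours. So $\G$ is $(Q^{-4}m,(1-5/T)k)$-expanding, which is (i). The ratio $\eta=\kappa|\Gamma|/m$ does not depend on $\tau$, and Proposition \ref{prop:decoder} gives (ii).\qed

\subsection{Proof of Theorem \ref{thm:test}}
Apply Proposition \ref{prop:geometry} with $j=1$ and $Q=d$, and keep $k$ of the partitions. Take the points as check nodes and the lines as variable nodes. This graph is $(d,k)$-regular and has girth $\Omega(\ln n)$.

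Let $W$ be the space of functions $\cP\to\FF$ that have degree at most $Q/2-1$ on all the lines. For large $Q$ its $\LL$-span contains the products of the $f_i$ with all polynomials in $u(a)$ of total degree at most $Q/4$. By Lemma \ref{lem:products}, if $d_0$ is large enough,
\[r=\dim W\ge\big(4^{-8}/8!-4\Delta/q\big)m\ge3\cdot10^{-10}m.\]
For $y\in\FF_2^m$ consider the bilinear form $b_y(w,w')=\sum_Py_Pw(P)w'(P)$ on $W$. The algorithm accepts if the rank of $b_y$ is at most $10^{-10}m$.

A polynomial of degree at most $Q-2$ sums to zero over $\FF$. Hence $b_y=0$ if $y$ is the indicator of a line, and by linearity also if $y$ is any codeword. So $b_{Ax+z}=b_z$ has rank at most $|z|$.

Now let $y$ be uniformly random. Choose points $P_1,\ldots,P_r$ and a basis $w_1,\ldots,w_r$ of $W$ with $w_i(P_j)=\mathbf 1\{i=j\}$. Condition on the entries of $y$ at all other points. The Gram matrix of $b_y$ is then a fixed matrix plus the diagonal matrix with entries $y_{P_i}$. Reveal these entries in turn, maintaining an index set whose principal minor is non-zero, and add $i$ to the set whenever possible. The enlarged minor is an affine function of $y_{P_i}$ with non-zero slope, so each step succeeds with probability at least $1/2$. Thus the rank dominates a $\mathrm{Bin}(r,1/2)$ variable, and the Chernoff bound completes the proof.\qed

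\section{The mutual information}\label{sec:info}

\subsection{The rank of the incidence matrix}

\begin{lemma}\label{lem:rank}
For every $j\ge1$ there is $c_j\in(0,1/2)$ such that for all large $Q$ and all $\tau$ the incidence matrix in Proposition \ref{prop:geometry} has rank at most $Q^{-c_j}|\cP|$ over $\FF_2$.
\end{lemma}
\begin{proof}
Write $Q=2^r$ and fix $b$ with $2^b\ge2(J+1)$. The monomials $u^\alpha$ with $\alpha\in\{0,\ldots,Q-1\}^J$ form a basis of the functions on $\FF^J$. Call $\alpha$ \emph{good} if there is $i$ with $\Delta q<2^i$ and $i+b\le r$ such that the binary digits in positions $i,\ldots,i+b-1$ vanish in all of $\alpha_1,\ldots,\alpha_J$. For large $r$ there are at least $r/(3b)$ disjoint windows of this kind. So the fraction of $\alpha$ that are not good is at most $(1-2^{-Jb})^{r/(3b)}$, which is a fixed negative power of $Q$.

Let $\alpha$ be good and let $f$ be one of the functions from Proposition \ref{prop:core}. We claim that $u(a)^\alpha f$ sums to zero on each line. By Proposition \ref{prop:geometry}(ii) and Lucas' theorem, its restriction is a linear combination of powers $\lambda^s$ with
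\[s=\beta_0+\beta_1+\cdots+\beta_J.\]
Here $\beta_0\le\Delta q$, and for $l\ge1$ the binary digits of $\beta_l$ are bounded by those of $\alpha_l$. Every summand has residue less than $2^i$ modulo $2^{i+b}$. Hence $s$ has residue less than $(J+1)2^i\le2^{i+b-1}$.

The sum $\sum_{\lambda\in\FF}\lambda^s$ vanishes unless $s=l(Q-1)$ with $l\ge1$. In that case $l\le J+1$, so $s$ would have residue $2^{i+b}-l\ge2^{i+b-1}$. This proves the claim. Apply Lemma \ref{lem:products} to the span of the good monomials. It shows that the kernel of the incidence matrix over $\LL$ has codimension at most $((1-2^{-Jb})^{r/(3b)}+4\Delta/q)|\cP|$. The rank over $\FF_2$ is the same as over $\LL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
Transposing $A$ if necessary, we may assume that $k\le d\le k^D$. Let $j=2\lceil D\rceil$, and let $Q$ be the largest power of four that is at most $k^{1-c_j/4}$. For large $k$ we have $Q\ge\sqrt k$ and hence $Q^j\ge d$. Write
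\[k=LQ+r\quad(0\le r<Q),\qquad d=s_1+\cdots+s_L\quad(\lfloor d/L\rfloor\le s_i\le\lceil d/L\rceil).\]
Then $k^{c_j/4}/2\le L\le4k^{c_j/4}$.

Fix an integer $g\ge4$ and take $\tau>g$. Let $H_i$ be the incidence graph of $s_i$ of the partitions from Proposition \ref{prop:geometry}. This time the points are the variable nodes and the lines are the check nodes. Let $n\to\infty$ along multiples of $k|\cP|$, and put $m=dn/k$ and $n_1=nLQ/k$. We construct a random graph $\G$ as follows.
\begin{description}
\item[GL1] The \emph{pieces} are $n_1/|\cP|$ disjoint copies of $H_i$ for each $i\in[L]$, and $rm$ disjoint single edges.
\item[GL2] Each of $n_1$ variable nodes has one \emph{slot} for a point of a copy of $H_i$, for every $i\in[L]$. Each of the other $n-n_1$ variable nodes has $d$ slots for the variable end of a single edge. Each of the $m$ check nodes has $L$ slots for a line and $r$ slots for the check end of a single edge.
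\item[GL3] For each type of slot, match the slots uniformly and independently with the corresponding nodes of the pieces. Merge every node of a piece into the owner of its slot.
\end{description}
The numbers agree because $n_1d/Q=Lm$ and $d(n-n_1)=rm$. The resulting multigraph is $(d,k)$-regular, and every type that occurs has at least $n/2$ slots.

\emph{Rank.} On the first $n_1$ columns, every row of $A(\G)$ is a sum of indicators of lines. By Lemma \ref{lem:rank},
\[\rk_{\FF_2}A(\G)\le LQ^{-c_j}n_1+(n-n_1)\le(LQ^{-c_j}+1/L)n\le6k^{-c_j/4}n.\]

\emph{Girth.} Let $\cK$ be the multigraph whose vertices are the nodes of $\G$ and the pieces, with one edge for each slot. No piece contains a cycle of length at most $g$. So any such cycle in $\G$, including a double edge, yields a non-empty closed trail in $\cK$ of length at most $2g$. Let $X$ be the number of cycles of length at most $2g$ in $\cK$. The degrees in $\cK$ are bounded as $n\to\infty$. There are $O(n^l)$ potential cycles of length $l$, each present with probability $O(n^{-l})$, so $\Erw X=O(1)$. A union of distinct cycles that are not vertex-disjoint has more edges than vertices, and such unions contribute $O(1/n)$ to the factorial moments of $X$. Hence the $l$-th factorial moment is $(\Erw X)^l+o(1)$. As in \cite{Bollobas} it follows that $\pr[X=0]=e^{-\Erw X}+o(1)$. Thus $\G$ is simple and has girth greater than $g$ with probability bounded away from zero.

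\emph{Expansion.} Let $S$ be a set of $s\le n/(4d)$ nodes on one side, and condition on the matchings on the other side. Reveal the partners of the at most $ds$ slots of $S$ one by one. Call a slot \emph{bad} if its partner has a neighbour in $\G$ in common with an earlier partner. At most $d^2s$ choices of partner are bad, so each slot is bad with conditional probability at most $d^2s/(n/2-ds)\le4d^2s/n$. The probability that some set of size $s$ on this side has $2s$ bad slots is at most
\[(3dn/s)^s\,2^{ds}(4d^2s/n)^{2s}=(48d^52^ds/n)^s.\]
Put $\delta=(96d^52^d)^{-1}$, which does not depend on $g$. The sum over $1\le s\le\delta n$ is $o(1)$. Each slot accounts for at most a $2/L$ fraction of the degree of its owner. Hence \whp\ either $\G$ is not simple, or every set of at most $\delta n$ nodes on one side has at least $1-4/L$ times as many neighbours as incident edges.

So for every $g$ there is a graph with all three properties. The theorem follows with $c=c_j/5$.\qed

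\subsection{Proof of Theorem \ref{thm:info}}
The mutual information is additive under disjoint unions, so $\cI(d,k,\eta)$ is convex. For every $g$ a random $(d,k)$-regular graph has girth greater than $g$ with probability bounded away from zero, by the moment argument above. Hence \eqref{eq:bethe} implies that $i^*\in\cI(d,k,\eta)$. The lower endpoint tends to zero by Theorem \ref{thm:rank}, and the upper endpoint is at most $\min\{\ln2,dC(\eta)/k\}$.

It remains to bound $i^*$ from below, which we do by a standard first moment argument. Let $\zeta=k^{-1/2}$ and consider the configuration model. Fix $x'\in\FF_2^n$ of weight $\omega n$ with $\zeta\le\omega\le1-\zeta$. The values that $x'$ induces on the $dn$ check sockets are independent Bernoulli($\omega$) variables conditioned on having sum $\omega dn$. This event has probability at least $1/(dn+1)$. Hence for every $y'\in\FF_2^m$
\[\pr[Ax'=y']\le(dn+1)\,2^{-m}\big(1+(1-2\zeta)^k\big)^m.\]
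Conditioning the graph to be simple costs a constant factor.

Given $y=Ax+z$, let $\cL$ be the set of all messages whose codeword is within distance $\eta m+m^{2/3}$ of $y$. Then $x\in\cL$ \whp\ We count the messages at relative distance below $\zeta$ or above $1-\zeta$ from $x$ trivially and apply the last bound to the others. This gives
\[\Erw|\cL|\le2e^{nh(\zeta)}+\exp\big(n\ln2-mC(\eta)+m(1-2\zeta)^k+o(n)\big).\]
By Fano's and Jensen's inequalities the entropy of $x$ given $y$ and the graph is at most $\ln(1+\Erw|\cL|)+o(n)$. Therefore
\[i^*(d,k,\eta)\ge\min\Big\{\ln2-h(\zeta),\ \frac dk\big(C(\eta)-(1-2\zeta)^k\big)\Big\},\]
and the right-hand side tends to $\min\{\ln2,\alpha C(\eta)\}$.\qed

\end{document}
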